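\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\p}{\partial}

\title{On the Expansion Coefficients of Solutions of the BKP Equation and of the Truncated BKP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shigyo proved that the tau functions of the BKP hierarchy whose lowest term is a Schur Q-function are characterized by a Giambelli type formula for their coefficients.
We show that a single differential equation already forces this structure.
A formal power series $\tau(x_1,x_3,x_5)$ with $\tau(x_1,0,0)\not\equiv0$ solves the bilinear BKP equation if and only if it is a constant multiple of a Q-function series with Giambelli type coefficients.
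The series may vanish at the origin to any order, and nothing is assumed about its lowest term.
The same holds in any number of variables for an explicit system of Hirota equations, which has the least possible size when the number of variables is finite.
We also determine which coefficients are free parameters of the solution.
\end{abstract}

\section{Introduction}
Schur's Q-functions form a basis of the polynomials in $x=(x_1,x_3,\dots)$, so a tau function of the BKP hierarchy has an expansion
\[
\tau(x)=\sum_\mu\xi_\mu\Q_\mu,\qquad \Q_\mu=Q_\mu\Bigl(\frac x2\Bigr),
\]
over strict partitions.
For $\tau(0)=1$, Date, Jimbo, Kashiwara and Miwa found that the hierarchy is equivalent to $\xi_\mu={\rm Pf}(\xi_{(\mu_i,\mu_j)})$ (see \cite{DJKM} and \cite[Theorem 2]{Sh}).
Shigyo \cite{Sh} extended this to series of the form
\begin{equation}\label{lead}
\tau(x)=\Q_\lambda+\sum_{|\mu|>|\lambda|}\xi_\mu\Q_\mu .
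\end{equation}
Such a series solves the hierarchy exactly when every $\xi_\mu$ is a certain Pfaffian in a family of freely chosen coefficients.
We call the resulting series the \emph{Giambelli series of type $\lambda$}.
The KP analogue was proved by Nakayashiki, Okada and Shigyo \cite{NOS}.
Later work describes the polynomial tau functions \cite{KL} and the geometry of the Pfaffian coordinates \cite{BHH}.

These characterizations use infinitely many variables and infinitely many equations.
They do not apply to a function which is only known to solve the BKP equation
\begin{equation}\label{bkp}
(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5)\,\tau\cdot\tau=0 .
\end{equation}
In particular they do not say which singular solutions this equation has.
In this paper we prove the Giambelli type formula without assuming either the whole hierarchy or the form (\ref{lead}).

Here is the precise result.
Let $n\ge5$ be odd or $\infty$, and let $\tau(x_1,x_3,\dots,x_n)$ be a formal power series which is not identically zero on the $x_1$-axis.
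We consider Hirota equations $H_{ab}\,\tau\cdot\tau=0$ indexed by odd integers $3\le a<b\le n$.
For $n=5$ there is only one, namely (\ref{bkp}).
We prove the following.
\begin{itemize}
\item The series $\tau$ solves these equations if and only if it is a constant multiple of a Giambelli series in which the variables $x_k$, $k>n$, are set to zero.
\item The type $\lambda$ is determined by $\tau$.
The Giambelli series becomes unique if, for each $w$, we require any prescribed $\kappa_n(w)$ of its free coefficients of weight $|\lambda|+w$ to vanish. Here $\kappa_\infty=0$ and
\[
\sum_w\kappa_n(w)q^w=\frac{q^{n+2}}{(1-q^2)(1-q^n)}\qquad(n<\infty).
\]
\item For finite $n$, no smaller number of Hirota equations has the same solutions.
\end{itemize}
The case $n=\infty$ contains the main theorem of \cite{Sh}.
The case $n=5$ lists, without repetition, all formal solutions of (\ref{bkp}) which are not identically zero on the $x_1$-axis.
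This condition on the axis cannot be dropped.

The passage from one equation to a hierarchy is familiar from the work of Shiota \cite{Shi} and Krichever \cite{Kr} on theta functions and the KP equation.
If $\tau(0)\neq0$ it is a matter of formal integration; compare the solution of the KP hierarchy from Cauchy data in \cite{NZ}.
If $\tau(0)=0$, the poles of the wave function must be controlled.
For this we use Krichever's induction on residues.
Krichever and Zabrodin \cite{KZ} carried it out for the BKP linear problem at a simple zero of $\tau$, assuming the condition (\ref{c1}) below.
Equation (\ref{bkp}) also allows a divisor of double zeros, and we treat both cases.
The other ingredients are Sato's correspondence between wave operators with poles and points of the Grassmannian \cite{SN}, and the additional symmetries \cite{OS,vdL}.
We prove the versions that we need.
We do not know of an earlier classification of the singular solutions of (\ref{bkp}).

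Section 2 introduces the truncated equations and extends their solutions to tau functions.
Section 3 contains the main theorem and its consequences.
Appendix A collects the arguments with neutral fermions.
Appendix B contains the computation at the zeros of $\tau$.

\section{The BKP hierarchy and its truncations}
\subsection{Hirota equations in finitely many variables}
Indices of $x_k$, $\p_k=\p/\p x_k$ and the Hirota derivatives $D_k$ are positive and odd, and $x_k$ has weight $k$.
For $n$ odd or $\infty$ put
\[
R_n=\C[[x_1,x_3,\dots,x_n]],\qquad K_n=\C((x_1))[[x_3,\dots,x_n]].
\]
We write $\tau|_m$ for the result of setting $x_k=0$ for all $k>m$.
We call $\tau\in R_n$ \emph{regular} if $\tau|_1\neq0$.
A regular series is invertible in $K_n$.
Every series (\ref{lead}) is regular, by Schur's formula \cite[III.8]{Mac}
\begin{equation}\label{schur}
\Q_\lambda|_1=\frac{x_1^{|\lambda|}}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
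\end{equation}

We denote the coefficient of $z^p$ by $[z^p]$, and set
\[
X(z)=\sum_{p\in\Z}X_pz^p=\exp\Bigl(\sum_kx_kz^k\Bigr)\exp\Bigl(-2\sum_k\frac{\p_k}{k}z^{-k}\Bigr).
\]
A \emph{tau function} is a nonzero $\sigma\in R_\infty$ satisfying the BKP hierarchy \cite{DJKM}
\begin{equation}\label{hier}
[z^0]\,\bigl(X(z)\sigma\bigr)(x)\,\bigl(X(-z)\sigma\bigr)(x')=\sigma(x)\sigma(x').
\end{equation}
Define polynomials $p_j$ in the $D_k$ by $\sum_jp_j\alpha^j=\exp(\sum_kD_k\alpha^k/k)$, and put
\[
G(\alpha,\beta)=(\alpha-\beta)(\alpha+\beta-\alpha\beta D_1)\sum_{i,j}p_ip_j\alpha^i\beta^j .
\]
Every tau function satisfies the differential Fay identity \cite{Ta,Tu}
\[
\bigl(G(\alpha,\beta)-G(\alpha,-\beta)\bigr)\,\sigma\cdot\sigma=0 .
\]
It is the term linear in the third parameter of the three-parameter addition formula \cite{Sh0}.
Taking the coefficient of $\alpha^a\beta^b$ for odd $3\le a<b$ gives $H_{ab}\,\sigma\cdot\sigma=0$, where
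\[
H_{ab}=p_{a-2}p_b-p_ap_{b-2}-D_1(p_{a-2}p_{b-1}-p_{a-1}p_{b-2}).
\]
This polynomial has weight $a+b-2$ and involves only $D_1,\dots,D_b$.
Its quadratic part is
\begin{equation}\label{quad}
\frac{D_{a-2}D_b}{(a-2)b}-\frac{D_aD_{b-2}}{a(b-2)} .
\end{equation}
The \emph{truncated hierarchy} ${\rm BKP}_n$ is the following system for $\tau\in R_n$:
\[
H_{ab}\,\tau\cdot\tau=0,\qquad 3\le a<b\le n,\quad a,b\text{ odd}.
\]
For finite $n$ it has $(n-1)(n-3)/8$ equations.
Since $45H_{35}$ is the operator in (\ref{bkp}), ${\rm BKP}_5$ is the BKP equation.

\subsection{Comparison of two solutions}
In this subsection fix an odd integer $m$ with $3\le m<n\le\infty$.
We introduce a second grading, in which $x_k$ has degree
\[
\nu(k)=\max\{0,(k-m)/2\}.
\]
The symbol $O(r)$ stands for terms of $\nu$-degree at least $r$.
For $j,r\ge1$ put
\[
h_{j,r}=\frac1{j!}\,[z^{mj+2r}]\Bigl(\sum_{k\ge m}kx_kz^k\Bigr)^j .
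\]
This polynomial has $\nu$-degree $r$.

\begin{lemma}\label{compare}
Let $\tau,\tilde\tau$ be regular solutions of ${\rm BKP}_n$ such that $\Phi=\log(\tau/\tilde\tau)=O(r)$ in $K_n$, where $r\ge1$.
Then the component $\Phi_r$ of $\nu$-degree $r$ equals $\sum_{j\ge1}c_jh_{j,r}|_n$ for some $c_j\in\C$.
\end{lemma}

\begin{proof}
Put $F=\log\tau$; only its derivatives will occur.
For a list $J$ of indices, $(D^J\tau\cdot\tau)/\tau^2$ is the sum of the products $\prod_I2\p^IF$ over all partitions of $J$ into blocks $I$ of even size.
Subtracting the equations $H_{ab}$ for $\tau$ and $\tilde\tau$, written in this way, gives
\[
\sum_IA_I\,\p^I\Phi=0,\qquad A_I\in K_n .
\]
Each $I$ has at least two indices, all at most $b$, with sum at most $a+b-2$.
The terms with exactly two indices of sum $a+b-2$ are given by twice (\ref{quad}).
The operator $\p^I$ lowers the degree by $\nu(I)=\sum_{k\in I}\nu(k)$.
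So if $\nu(I)\le\ell$ for all $I$, the component of degree $r-\ell$ reads
\begin{equation}\label{top}
\sum_{\nu(I)=\ell}(A_I|_m)\,\p^I\Phi_r=0 .
\end{equation}

We first show by induction on $c$ that $\p_c\Phi_r=0$ for odd $c<m$.
Take $a=c+2$, any $b>m$, and $\ell=\nu(b)$.
If $I$ has two indices greater than $m$, then $\nu(I)\le(c+b-2m)/2<\ell$.
Otherwise $\nu(I)\le\ell$, with equality only if $I$ contains $b$.
In that case either $I=(c,b)$, or $I$ contains an index less than $c$ and $\p^I\Phi_r=0$ by induction.
Thus (\ref{top}) gives $\p_b\p_c\Phi_r=0$ for every $b>m$.
Since $\p_c\Phi_r$ has degree $r\ge1$, it vanishes.
Therefore $\Phi_r$ is a power series in $x_m,\dots,x_n$ alone.

Next take $m+2\le a<b$ and $\ell=(a+b-2-2m)/2$.
If $I$ has at least two indices $\ge m$, then $\nu(I)\le\ell$, with equality only for the terms (\ref{quad}).
Otherwise $\nu(I)\le\nu(b)\le\ell$, and $\p^I\Phi_r=0$ because $I$ contains an index less than $m$.
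In the variables $y_k=kx_k$, equation (\ref{top}) becomes
\[
\p_{y_{a-2}}\p_{y_b}\Phi_r=\p_{y_a}\p_{y_{b-2}}\Phi_r .
\]
These relations bring any two indices which differ by at least $4$ closer together.
Hence $\p_{y_{k_1}}\cdots\p_{y_{k_j}}\Phi_r(0)$ depends only on $j$ and $k_1+\dots+k_j$.
It is zero unless this sum is $mj+2r$, and in that case we call it $c_j$.
\end{proof}

We now realize the $h_{j,r}$ by additional symmetries.
For $j,w\ge1$ put
\[
W_{j,w}=[\varepsilon^jz^w]\,
\exp\Bigl(\sum_k2\sinh\frac{k\varepsilon}2\,x_kz^k\Bigr)
\exp\Bigl(\sum_k\frac4k\sinh\frac{k\varepsilon}2\,\p_kz^{-k}\Bigr).
\]
In the identity $(z_1-z_2)X(z_1)X(-z_2)=(z_1+z_2):\!X(z_1)X(-z_2)\!:$ take the part of total degree $w$, and set $z_1=z_2^{-1}=e^{\varepsilon/2}$.
This gives
\begin{equation}\label{Wferm}
W_{j,w}=\sum_{p+q=w}(-1)^q\pi_j(p-q)X_pX_q,\qquad
\pi_j(s)=[\varepsilon^j]\,e^{s\varepsilon/2}\tanh\frac\varepsilon2 .
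\end{equation}
Any sum $W=\sum c_{j,w}W_{j,w}$ with finitely many terms for each $w$ raises the weight.
By Appendix A.1, $e^W$ maps tau functions to tau functions.

The operator $W_{j,mj+2r}$ is a sum of monomials $x_{k_1}\cdots x_{k_i}\p_{l_1}\cdots\p_{l_{i'}}$ with $i+i'\le j$ and $\sum k-\sum l=mj+2r$.
The $\nu$-degree of $x_{k_1}\cdots x_{k_i}$ is at least $(\sum k-mi)/2\ge r$.
It equals $r$ only if $i=j$ and all the $k$'s are at least $m$.
Consequently
\begin{equation}\label{Wact}
W_{j,mj+2r}\,f=h_{j,r}f+O(r+1)\qquad\text{for all }f\in R_\infty .
\end{equation}

\begin{prop}\label{adjust}
Let $\tau$ be a regular solution of ${\rm BKP}_n$ and let $\sigma$ be a tau function with $\sigma|_m=\tau|_m$.
Then $\tau=(g\sigma)|_n$ for an operator of the form
\begin{equation}\label{g}
g=\cdots e^{W^{(2)}}e^{W^{(1)}},\qquad W^{(r)}=\sum_{j\ge1}c_{j,r}W_{j,mj+2r}.
\end{equation}
\end{prop}

\begin{proof}
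Put $\sigma_1=\sigma$, and suppose that $\sigma_r$ is a tau function with $\log(\tau/\sigma_r|_n)=O(r)$.
Let $c_{j,r}$ be the constants given by Lemma \ref{compare}, and put $\sigma_{r+1}=e^{W^{(r)}}\sigma_r$.
By (\ref{Wact}),
\[
\sigma_{r+1}=\Bigl(1+\sum_jc_{j,r}h_{j,r}\Bigr)\sigma_r+O(r+1).
\]
Hence $\log(\tau/\sigma_{r+1}|_n)=O(r+1)$.
The product (\ref{g}) converges because $W^{(r)}$ raises the weight by at least $m+2r$.
\end{proof}

\subsection{Wave operators with poles}
By Proposition \ref{adjust}, it remains to match a given solution with a tau function in the variables $x_1,x_3$.
We use pseudo-differential operators in $\p=\p_1$, and a prime denotes $\p_1$.
If $P^*$ is the formal adjoint, then $P^\dagger=\p^{-1}P^*\p$ is an anti-involution.
It multiplies the leading term of an operator of order $i$ by $(-1)^i$.

The wave operator $S=\sum_{j\ge0}w_j\p^{-j}$ of a regular tau function $\sigma$ is defined by
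\[
X(z)\sigma=\sigma\,e^{\sum x_kz^k}\sum_jw_jz^{-j},\qquad w_j\in K_\infty .
\]
It satisfies $S^\dagger S=1$ and Sato's equation \cite{DJKM}
\begin{equation}\label{sato}
\p_3S=-(S\p^3S^{-1})_-\,S ,
\end{equation}
where the subscript denotes the part of negative order.
These relations are obtained by differentiating (\ref{hier}) and setting $x'=x$, so they hold over $K_\infty$ even if $\sigma(0)=0$.

Now let $\tau\in R_5$ be a regular solution of (\ref{bkp}), and put $u=(\log\tau)''$.
For $S=\sum_{j\ge0}w_j\p^{-j}$ with $w_0=1$, the linear equation
\begin{equation}\label{lin}
\p_3S=(\p^3+6u\p)S-S\p^3
\end{equation}
is equivalent to the recursion
\begin{equation}\label{rec}
3w_{j+1}'=-a_j,\qquad a_j=3w_j''+6uw_j+b_{j-1},\qquad b_j=w_j'''+6uw_j'-\p_3w_j ,
\end{equation}
where $b_{-1}=0$.
The next two lemmas are proved in Appendix B and Appendix A.3, respectively.

\begin{lemma}\label{poles}
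If $w_0=1,w_1,\dots,w_j\in\tau^{-1}R_5$ satisfy $3w_{i+1}'=-a_i$ for $i<j$, then $a_j$ is the $x_1$-derivative of an element of $\tau^{-1}R_5$.
\end{lemma}

\begin{lemma}\label{corr}
Let $S_0=1+\sum_{j\ge1}w_j\p^{-j}$ satisfy $S_0^\dagger S_0=1$, where all $w_j$ lie in $x_1^{-d}\C[[x_1]]$ for one fixed $d$.
Then there are a strict partition $\lambda$ and a tau function of the form (\ref{lead}) whose wave operator $\tilde S$ satisfies $\tilde S|_1=S_0$.
\end{lemma}

\begin{prop}\label{two}
For every regular solution $\tau\in R_5$ of (\ref{bkp}) there are a tau function $\sigma$ of the form (\ref{lead}) and a constant $c\neq0$ with $\tau|_3=c\,\sigma|_3$.
\end{prop}

\begin{proof}
Substitution shows that
\begin{equation}\label{w123}
w_1=-\frac{2\tau'}{\tau},\qquad w_2=\frac{2\tau''}{\tau},\qquad w_3=-\frac{4\tau'''+2\p_3\tau}{3\tau}
\end{equation}
satisfy (\ref{rec}) for $j=0,1,2$.
By Lemma \ref{poles} they extend to a solution $S$ of (\ref{lin}).
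Moreover, every solution with $w_0=1$ and coefficients in $R_5[1/\tau]$ has all its coefficients in $\tau^{-1}R_5$.
This follows by induction from the same lemma, since the kernel of $\p$ on $R_5[1/\tau]\subset K_5$ is $\C[[x_3,x_5]]$.

The operators $\p^3+6u\p$ and $\p^3$ change sign under $\dagger$.
So $T=S^\dagger S$ satisfies $T^\dagger=T$ and $\p_3T=[\p^3,T]$.
The first relation shows that $T-1$, if nonzero, has even order.
Its coefficient of $\p^{-2}$ is $2w_2+2w_1'-w_1^2=0$, so its order is at most $-4$.
Replace $S$ by $ST^{-1/2}$, defined by the binomial series.
Then (\ref{lin}) and (\ref{w123}) still hold, the coefficients still lie in $\tau^{-1}R_5$, and $S^\dagger S=1$.

Apply Lemma \ref{corr} to $S|_1$, and let $\sigma$ and $\tilde S$ be the result.
Equation (\ref{lin}) implies (\ref{sato}), because $(\p_3S)S^{-1}$ has negative order.
A solution of (\ref{sato}) over $K_3$ is determined by its value at $x_3=0$, so $S|_3=\tilde S|_3$.
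The first three coefficients of $\tilde S$ are given by (\ref{w123}) with $\sigma$ in place of $\tau$.
Hence $\tau|_3$ and $\sigma|_3$ have the same logarithmic derivatives in $x_1$ and $x_3$.
\end{proof}

\section{Expansion coefficients of the solutions}
Let $\lambda=(\lambda_1>\dots>\lambda_M>0)$, possibly empty.
Let $I_\lambda$ be the set of strict partitions obtained from $\lambda$ by adding one part, by adding two parts, or by replacing one part by a larger one.
Let $I_\lambda(w)$ be its subset of weight $|\lambda|+w$.

Choose arbitrary numbers $\xi=(\xi_\mu)_{\mu\in I_\lambda}$.
Put $\xi_\lambda=1$ and $\xi_\mu=0$ for $|\mu|<|\lambda|$, and extend the symbols by skew symmetry in the parts.
Following \cite{Sh}, define skew symmetric entries, for $p,q\ge1$, by
\begin{gather*}
(\Lambda^{(i)},p)=\xi_{(\lambda_1,\dots,\hat\lambda_i,\dots,\lambda_M,p)},\qquad
(\Lambda,p)=\xi_{(\lambda_1,\dots,\lambda_M,p)},\\
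(p,q)=\xi_{(\lambda_1,\dots,\lambda_M,p,q)},\qquad
(\Lambda,\Lambda^{(i)})=(\Lambda^{(i)},\Lambda^{(j)})=0 .
\end{gather*}
A longer list of symbols denotes the corresponding Pfaffian.
The Giambelli series $\tau_\lambda(x;\xi)=\sum_\mu\xi_\mu\Q_\mu$ is defined, for $\mu$ with $l$ parts, by
\begin{equation}\label{giam}
\xi_\mu=\begin{cases}
(\Lambda^{(1)},\dots,\Lambda^{(M)},\mu_1,\dots,\mu_l),&M+l\text{ even},\\
(\Lambda,\Lambda^{(1)},\dots,\Lambda^{(M)},\mu_1,\dots,\mu_l),&M+l\text{ odd}.
\end{cases}
\end{equation}
On $I_\lambda$ this formula returns the chosen values.

\begin{theorem}[\cite{Sh}]\label{old}
The tau functions of the form (\ref{lead}) are exactly the series $\tau_\lambda(x;\xi)$.
\end{theorem}

A short fermionic proof is included in Appendix A.2.
For $w\ge1$ put
\[
\kappa_n(w)=\#\{j\ge1:\ j\equiv w\ ({\rm mod}\ 2),\ nj<w\},\qquad\kappa_\infty(w)=0 .
\]
We can now state the main theorem.

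\begin{theorem}\label{main}
Let $n\ge5$ be odd or $\infty$.
\begin{enumerate}
\item[(i)] A series $\tau\in R_n$ is a regular solution of ${\rm BKP}_n$ if and only if
\begin{equation}\label{rep}
\tau=c\,\tau_\lambda(x;\xi)|_n
\end{equation}
for some $c\ne0$, some strict partition $\lambda$ and some $\xi$.
The constant $c$ and the partition $\lambda$ are determined by $\tau$.
\item[(ii)] We have $\#I_\lambda(w)\ge\kappa_n(w)$.
Choose any subset $J\subset I_\lambda$ having exactly $\kappa_n(w)$ elements in each $I_\lambda(w)$.
Then every solution of type $\lambda$ has exactly one representation (\ref{rep}) with $\xi_\mu=0$ for all $\mu\in J$.
Thus $c\in\C^*$ and $\xi_\mu\in\C$, $\mu\in I_\lambda\setminus J$, are free parameters for these solutions.
\end{enumerate}
\end{theorem}

For the proof we need the action of the symmetries on the lowest term.

\begin{lemma}\label{vander}
We have $\#I_\lambda(w)\ge(w-1)/2$.
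Consider the $\kappa_n(w)$ polynomials $W_{j,w}\Q_\lambda$ with $j\equiv w\pmod 2$ and $nj<w$.
Their coefficients at any $\kappa_n(w)$ of the $\Q_\mu$, $\mu\in I_\lambda(w)$, form an invertible matrix.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{E}
E_\lambda=\{0,-\lambda_1,\dots,-\lambda_M\}\cup\{p>0:\ p\text{ is not a part of }\lambda\}.
\end{equation}
Let $p>q$ and $p+q=w$.
By (\ref{cliff}), $X_pX_q\Q_\lambda$ is zero unless $p,q\in E_\lambda$.
If $p,q\in E_\lambda$, it is a nonzero multiple of some $\Q_\mu$.
For $q>0$, $q=0$ and $q<0$ respectively, $\mu$ is obtained from $\lambda$ by adding $p$ and $q$, by adding $p$, and by replacing $-q$ with $p$.
So these pairs are in bijection with $I_\lambda(w)$.

Each residue class modulo $w$ has a least element $p$ in $E_\lambda$.
Then $p-w\notin E_\lambda$, and so $w-p\in E_\lambda$, because $E_\lambda\cup(-E_\lambda)=\Z$.
This gives $w$ ordered pairs in $E_\lambda$ with sum $w$.
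At most one of them has equal entries, and the inequality follows.

The polynomial $\pi_j$ has degree $j-1$ and satisfies $\pi_j(-s)=(-1)^{j-1}\pi_j(s)$.
For $j\equiv w\pmod2$, formula (\ref{Wferm}) therefore reads
\[
W_{j,w}=2\sum_{p+q=w,\ p>q}(-1)^q\pi_j(p-q)X_pX_q .
\]
Let $e\in\{0,1\}$ be congruent to $w-1$.
The $\pi_j$ under consideration form a basis of the span of $s^{e+2i}$, $0\le i<\kappa_n(w)$.
The numbers $s=p-q$ are positive and distinct.
Up to invertible factors, our matrix is thus a Vandermonde matrix in the numbers $s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) A series (\ref{rep}) is regular by (\ref{schur}).
It solves ${\rm BKP}_n$ by Theorem \ref{old}, since these equations involve only $D_1,\dots,D_n$.

Conversely, let $\tau$ be a regular solution.
Then $\tau|_5$ solves (\ref{bkp}), and Proposition \ref{two} gives $\tau|_3=c\,\sigma|_3$ with $\sigma$ of the form (\ref{lead}).
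Proposition \ref{adjust} with $m=3$ gives $\tau=c\,(g\sigma)|_n$.
Since $g-1$ raises the weight, $g\sigma$ is again a tau function of the form (\ref{lead}).
By Theorem \ref{old} it is a Giambelli series.

For $n=\infty$ the remaining assertions are clear, so let $n$ be finite.
Suppose that two regular tau functions satisfy $\sigma|_n=\tilde\sigma|_n$.
Proposition \ref{adjust}, with $(n,\infty)$ in place of $(m,n)$, gives $\tilde\sigma=g\sigma$.
So $\sigma$ and $\tilde\sigma$ have the same term of lowest weight.
This proves that $c$ and $\lambda$ are unique.

(ii) We have $\kappa_n(1)=0$, and $\kappa_n(w)\le w/5\le(w-1)/2$ for $w\ge2$.
So the inequality follows from Lemma \ref{vander}.

Start from any representation (\ref{rep}).
For $w=1,2,\dots$ in turn, apply $\exp(\sum_jc_jW_{j,w})$ to the Giambelli series, where $j\equiv w\pmod2$ and $nj<w$.
The result is a Giambelli series of type $\lambda$.
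By (\ref{Wact}) with $m=n$, its restriction to $R_n$ is unchanged.
The terms of weight less than $|\lambda|+w$ are unchanged too, and the term of weight $|\lambda|+w$ changes by $\sum_jc_jW_{j,w}\Q_\lambda$.
By Lemma \ref{vander} we can choose the $c_j$ so that the coefficients indexed by $J\cap I_\lambda(w)$ become zero.
The limit is a representation of the required kind.

Finally let $\sigma$ and $\tilde\sigma=g\sigma$ be two such Giambelli series.
Suppose that some constant $c_{j,r}$ in (\ref{g}) is nonzero, and let $w$ be the least value of $nj+2r$ for which this happens.
The part of $\tilde\sigma-\sigma$ of weight $|\lambda|+w$ is then a nontrivial combination of the polynomials in Lemma \ref{vander}.
It has a nonzero coefficient at some $\mu\in J$, which is a contradiction.
Hence $\tilde\sigma=\sigma$.
\end{proof}

For the BKP equation we obtain the following description of singular points.

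\begin{cor}
Let $\tau\in R_5$ solve (\ref{bkp}), and let $\tau(x_1,0,0)$ have a zero of finite order $d$ at the origin.
Then $\p_1^i\p_3^j\p_5^k\tau(0)=0$ whenever $i+3j+5k<d$.
The part of $\tau$ of weight $d$ is a nonzero multiple of $\Q_\lambda|_5$ for a unique strict partition $\lambda$ of $d$.
In particular, up to constant factors, the solutions which are homogeneous of weight $d$ and contain $x_1^d$ are exactly the $\Q_\lambda|_5$ with $|\lambda|=d$, and no two of these are proportional.
\end{cor}

\begin{proof}
By (\ref{rep}) and (\ref{schur}), the lowest term of $\tau$ is $c\,\Q_\lambda|_5$ and $d=|\lambda|$.
Uniqueness follows by applying Theorem \ref{main}(i) to $\Q_\lambda|_5=\tau_\lambda(x;0)|_5$.
\end{proof}

\begin{ex}
A solution of (\ref{bkp}) with $\tau(x_1,0,0)=x_1^3+\cdots$ begins with
\[
6\Q_{(3)}=x_1^3+6x_3\qquad\text{or}\qquad 6\Q_{(2,1)}=x_1^3-12x_3 .
\]
In the second case $I_\lambda$ consists of $(p,1)$, $(p,2)$, $(p,2,1)$ with $p\ge3$, and $(p,q,2,1)$ with $p>q\ge3$.
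We have $\kappa_5(w)=0$ for $w\le6$ and $\kappa_5(7)=1$.
So all these coefficients of weight at most $9$ are determined by $\tau$, and any one of those of weight $10$ can be normalized to zero.
\end{ex}

\begin{remark}
(1) Regularity is needed.
For finite $n$, the series $\tau=x_n$ solves ${\rm BKP}_n$, because no $H_{ab}$ with $b\le n$ contains a pure power of $D_n$.
It is not of the form (\ref{rep}).

(2) In (\ref{giam}) we have $\xi_\mu=0$ unless $\mu\supset\lambda$, as conjectured in \cite{Sh}.
The argument given for KP in \cite{NOS} applies.
A nonzero term of the Pfaffian pairs $\Lambda^{(1)},\dots,\Lambda^{(i)}$ with $i$ distinct parts of $\mu$, each at least $\lambda_i$.
Hence $\mu_i\ge\lambda_i$.

(3) The theorem applies to Taylor series of holomorphic solutions.
We make no claim about convergence in the added variables.
\end{remark}

\begin{prop}
Let $n$ be finite.
A system of Hirota equations with constant coefficients which has the same regular solutions in $R_n$ as ${\rm BKP}_n$ contains at least $(n-1)(n-3)/8$ equations.
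\end{prop}

\begin{proof}
Take $\tau=\exp(\sum_{i\le j}c_{ij}x_ix_j)$.
For any polynomial $P$, the quotient $(P(D)\tau\cdot\tau)/\tau^2$ is a polynomial in the $c_{ij}$ alone.
For $P=H_{ab}$ these polynomials vanish at $c=0$, and their linear parts are linearly independent by (\ref{quad}).
Near $c=0$ their common zero set is thus a complex manifold of codimension $(n-1)(n-3)/8$.
It cannot be defined by fewer polynomial equations.
\end{proof}

\appendix
\numberwithin{equation}{section}
\section{Neutral fermions}
\subsection{Operators which preserve tau functions}
We use the standard relations \cite{DJKM,You}
\begin{equation}\label{cliff}
\begin{gathered}
X_pX_q+X_qX_p=2(-1)^p\delta_{p+q,0},\\
X_01=1,\qquad X_p1=0\ \ (p<0),\qquad X_{\mu_1}\cdots X_{\mu_l}1=\Q_\mu .
\end{gathered}
\end{equation}
The operator $X_p$ changes the weight by $p$.
Give $\mathcal H=\C((z^{-1}))$ the symmetric form $\langle f,h\rangle=[z^0]f(z)h(-z)$, and put $X[f]=[z^0]X(z)f(z)$.
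These operators act on $R_\infty$, and $X[f]X[h]+X[h]X[f]=2\langle f,h\rangle$.

Equation (\ref{hier}) says that $\sigma\otimes\sigma$ is fixed by $\Omega=\sum_p(-1)^pX_p\otimes X_{-p}$.
The operator $Z_f=X[f]\otimes1+1\otimes X[f]$ satisfies $Z_f\Omega+\Omega Z_f=2Z_f$, so it preserves the fixed space of $\Omega$.
The same is then true of $X[f]\otimes X[f]=\frac12Z_f^2-\langle f,f\rangle$ and of the commutators $[Z_f,Z_h]$.
Therefore the solutions of (\ref{hier}) are preserved by $c+X[f]$ for $c\in\C$, and by $e^A$ for $A=\sum_{p+q>0}c_{pq}X_pX_q$.

\subsection{Proof of Theorem \ref{old}}
With sums over positive integers, put
\[
v_i=\sum_p(\Lambda^{(i)},p)X_p,\qquad\eta=\sum_p(\Lambda,p)X_p,\qquad\omega=\sum_{p>q}(p,q)X_pX_q .
\]
The $X_p$ with $p>0$ anticommute.
Expanding the Pfaffians along the rows $\Lambda^{(i)}$ and $\Lambda$ gives
\[
\tau_\lambda(x;\xi)=v_M\cdots v_1(1+\eta)e^\omega1 .
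\]
Moreover $v_M\cdots v_1=\tilde v_1\cdots\tilde v_M$, where $\tilde v_i=X_{\lambda_i}+\sum_{p>\lambda_i}\xi_{(\lambda_1,\dots,p,\dots,\lambda_M)}X_p$ and $p$ stands in the $i$-th place.
So $\tau_\lambda(x;\xi)$ is a tau function of the form (\ref{lead}) with the prescribed coefficients on $I_\lambda$.

Suppose that two different tau functions of the form (\ref{lead}) have the same coefficients on $I_\lambda$.
Let $\delta$ be the lowest term of their difference.
Then $\Q_\lambda\otimes\delta+\delta\otimes\Q_\lambda$ is fixed by $\Omega$.
For $p\in E_\lambda\setminus\{0\}$, see (\ref{E}), take the component along $X_p\Q_\lambda$ in the first factor.
We find that $X_{-p}\delta$ is a combination of the $X_q\Q_\lambda$.
It thus involves only partitions which differ from $\lambda$, as sets of parts, in at most one element.

On the other hand, any $\mu$ occurring in $\delta$ differs from $\lambda$ in at least three elements, since $|\mu|>|\lambda|$ and $\mu\notin I_\lambda$.
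Choose $p\in E_\lambda$ so that $|p|$ is one of them.
Then $X_{-p}\delta$ involves a partition which differs from $\lambda$ in at least two elements, a contradiction. \qed

\subsection{Proof of Lemma \ref{corr}}
Let $P,Q$ be monic operators of order $0$ whose coefficients lie in $\C((x_1))$ and have poles of bounded order.
For a constant $\epsilon$ we have
\begin{equation}\label{pair}
[z^0]\,(Pe^{x_1z})(Qe^{-x_1'z})=\epsilon\quad\Longleftrightarrow\quad P\p^{-1}Q^*=\epsilon\p^{-1},
\end{equation}
where on the left $Q$ acts in a second variable $x_1'$.
Indeed, the $i$-th $x_1$-derivative of the left side at $x_1'=x_1$ is the coefficient of $\p^{-1}$ in $\p^iP\p^{-1}Q^*$.

Write $S_0e^{-x_1z}=\sum_{j\ge-d}\psi_j(z)x_1^j$.
The bound on the poles ensures that $\psi_j\in\mathcal H$.
By (\ref{pair}), the hypothesis $S_0^\dagger S_0=1$ gives $\langle\psi_i,\psi_j\rangle=\delta_{i0}\delta_{j0}$.

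We claim that for large $N$ no monic $f\in\mathcal H$ of degree $-N$ is orthogonal to all the $\psi_j$.
Write $w_k=\sum_iw_{k,i}x_1^i$, with $w_0=1$, and put $e=\min_k(k+{\rm ord}\,w_k)$.
The minimum is attained for finitely many $k$.
We have
\[
\langle\psi_{N+e},f\rangle=\sum_k\frac{w_{k,e-k}}{(N+k)!}.
\]
For large $N$ the first nonzero term of this finite sum dominates, which proves the claim.

Let $V$ be maximal among the isotropic subspaces of $\psi_0^\perp$ which contain all $\psi_j$, $j\ne0$.
Let $\Delta$ be the set of degrees of nonzero elements of $V$.
By the claim, $\Delta$ is bounded below.
By isotropy, $\Delta\cap(-\Delta)=\emptyset$.
So $V$ has a basis
\[
f_i=z^i+\sum_{l<i,\ l\notin\Delta}f_{i,l}z^l,\qquad i\in\Delta .
\]
The degrees of nonzero elements of $V^\perp$ are exactly the integers $l\notin-\Delta$.
Indeed, degrees in $-\Delta$ are excluded by pairing with the $f_i$.
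For any other $l$, the conditions for $z^l+\sum_{i\in\Delta,\,i>-l}c_iz^{-i}$ to lie in $V^\perp$ form a solvable triangular system.

Suppose that $l>0$ and $\pm l\notin\Delta$.
Elements of $V^\perp$ of degrees $l,0,-l$ span a three-dimensional space which meets $V$ trivially.
This space contains a nonzero isotropic vector orthogonal to $\psi_0$, contrary to maximality.
Hence $\Z$ is the disjoint union of $\Delta$, $\{0\}$ and $-\Delta$.

Define a continuous linear map $U$ of $\mathcal H$ by
\[
Uz^i=f_i,\quad Uz^{-i}=z^{-i}\quad(i\in\Delta),\qquad U1=1-\sum_{i\in\Delta,\ i>0}(-1)^if_{i,0}z^{-i}.
\]
It preserves the form, and $U-1$ strictly lowers degrees.
So $\log U$ is well defined and skew.
Comparing degrees gives $V^\perp=V\oplus\C\,U1$, and therefore $\psi_0\in\pm U1+V$.
The operator
\[
A=\frac14\sum_p(-1)^pX[(\log U)z^p]\,X[z^{-p}]
\]
raises the weight and satisfies $[A,X[f]]=X[(\log U)f]$.
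Thus $e^AX[f]e^{-A}=X[Uf]$.

Let $\lambda$ have the parts $-i$, where $i\in\Delta$ and $i<0$.
Then $\sigma=e^A\Q_\lambda$ is a tau function of the form (\ref{lead}).
By (\ref{cliff}), $X[z^i]\Q_\lambda=0$ for $i\in\Delta$, and $X[1]\Q_\lambda=\pm\Q_\lambda$.
It follows that $X[\psi_j]\sigma=\epsilon\delta_{j0}\sigma$ with $\epsilon=\pm1$.
Divide by $\sigma$ and restrict to the $x_1$-axis.
By (\ref{pair}) we get $(\tilde S|_1)\p^{-1}S_0^*=\epsilon\p^{-1}$.
The leading terms force $\epsilon=1$, and then $\tilde S|_1=(S_0^\dagger)^{-1}=S_0$. \qed

\section{Proof of Lemma \ref{poles}}
\subsection{Reduction to the zeros of $\tau$}
Put $\mathcal A=\C[[x_3,x_5]]$.
Let $\mathcal K$ be an algebraic closure of its field of fractions, with $\p_3$ and $\p_5$ extended to it.
By the Weierstrass preparation theorem, $\tau$ is a unit times a distinguished polynomial $P\in\mathcal A[x_1]$.
Let $q\in\mathcal K$ be a root of $P$, of multiplicity $k$, and put $s=x_1-q$.
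The isomorphisms $R_5/(P^N)\cong\mathcal A[x_1]/(P^N)$ define a Laurent expansion $R_5[1/\tau]\to\mathcal K((s))$.
We denote the derivatives in $x_3$ and $x_5$ at fixed $s$ by a dot and by $\p_t$, and put $p=\dot q$.
Under the expansion,
\[
\p_1=\p_s,\qquad\p_3f=\dot f-pf',\qquad\p_5f=\p_tf-(\p_tq)f' .
\]

It suffices to prove that \emph{at every root, $a_j$ has a pole of order at most $k+1$ and zero residue}.
To see this, use Weierstrass division to write $a_j=f+h/P^N$, with $f\in R_5$, $h\in\mathcal A[x_1]$ and $\deg h<N\deg P$.
The series $f$ has a primitive in $R_5$.
By partial fractions, $h/P^N=(\tilde h/P)'$ with $\tilde h\in\mathcal K[x_1]$ and $\deg\tilde h<\deg P$.
The expansion of $h/P^N$ at $x_1=\infty$ has coefficients in $\mathcal A$.
Hence so does that of $\tilde h/P$, and $\tilde h\in\mathcal A[x_1]$.

\subsection{Consequences of the BKP equation}
With $F=\log\tau$, equation (\ref{bkp}) reads
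\[
u''''+30uu''+60u^3-5\p_3F'''-30u\,\p_3F'-5\p_3^2F+9\p_5F'=0 .
\]
Write $F=k\log s+\varphi$ with $\varphi=\sum_{i\ge0}\varphi_is^i$; only derivatives of $\varphi_0$ occur.
Put
\[
v=\varphi''+\frac p6=\sum_{i\ge0}v_is^i,\qquad
\gamma=30\dot\varphi'+10p^2+9\p_tq=\sum_{i\ge0}\gamma_is^i .
\]
We substitute $u=-ks^{-2}+v-p/6$ and
\[
\p_3F'=\dot\varphi'-pu,\qquad \p_5F'=\p_t\varphi'-(\p_tq)u,\qquad
\p_3^2F=\ddot\varphi-2p\dot\varphi'+p^2u-\dot p\Bigl(\frac ks+\varphi'\Bigr).
\]
The equation becomes
\begin{equation}\label{loc}
-\frac{60k(k-1)(k-2)}{s^6}+\frac{180k(k-1)v}{s^4}
+\frac{k(\gamma-30v''-180v^2+5\dot ps)}{s^2}+\rho=0 ,
\end{equation}
where, up to a term independent of $s$,
\[
\rho=v''''+30vv''+60v^3-\gamma v-5\dot\varphi'''+15p\dot\varphi'+5\dot p\varphi'-5\ddot\varphi+9\p_t\varphi' .
\]
The coefficient of $s^{-6}$ shows that $k=1$ or $k=2$.

Let $k=1$.
Since $\gamma_1=30\dot v_0-5\dot p$, the coefficient of $s^{-1}$ in (\ref{loc}) gives
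\begin{equation}\label{c1}
\dot v_0=12v_0v_1+6v_3 .
\end{equation}
This is the condition of \cite{KZ}.

Let $k=2$.
The coefficients of $s^{-4}$, $s^{-3}$ and $s^{-2}$ give $v_0=v_1=0$ and $\gamma_0=-120v_2$.
In particular $2\varphi_2=-p/6$.
Using $\gamma_3=10\dot v_2$, we find that the coefficient of $s$ is
\[
-720v_5+10\dot v_2-\frac{10}3p\dot p-5\ddot\varphi_1-\frac32\p_tp
=-720v_5+10\dot v_2-\frac{\dot\gamma_0}6=-720v_5+30\dot v_2 .
\]
Thus
\begin{equation}\label{c2}
v_0=v_1=0,\qquad\dot v_2=24v_5 .
\end{equation}

\subsection{Vanishing of the residue}
Put $\psi=e^{x_1z+x_3z^3}\sum_{i\le j}w_iz^{j-i}$.
By (\ref{rec}),
\[
f:=(\p^3+6u\p-\p_3)\psi=e^{x_1z+x_3z^3}g,\qquad g=za_j+b_j .
\]
Write $\psi=e^\theta\sum\psi_ls^l$, $f=e^\theta\sum f_ls^l$ and $g=\sum g_ls^l$, where $\theta=qz+x_3z^3$.
All coefficients lie in $\mathcal K[z]$, and $\psi_l=0$ for $l<-k$.
We have $\sum f_ls^l=e^{zs}g$.
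Each $g_l$ has degree at most one in $z$, and $[z]g_l=[s^l]a_j$.

Let $\nabla h=\dot h+(z^3+pz)h$.
In the variable $s$ we have $f=\psi'''+6(v-ks^{-2})\psi'-\dot\psi$, that is,
\begin{equation}\label{coef}
f_{l-3}=l\bigl((l-1)(l-2)-6k\bigr)\psi_l+6\sum_{i\ge0}(l-2-i)v_i\psi_{l-2-i}-\nabla\psi_{l-3}.
\end{equation}

\emph{The case $k=1$.}
By (\ref{coef}), $f_l=0$ for $l<-2$, so $a_j$ has a pole of order at most $2$.
Also
\begin{gather*}
f_{-2}=-6\psi_1-6v_0\psi_{-1},\qquad f_{-1}=-12\psi_2-6v_1\psi_{-1}-\nabla\psi_{-1},\\
f_1=12v_0\psi_2+6v_1\psi_1-6v_3\psi_{-1}-\nabla\psi_1 .
\end{gather*}
Hence, by (\ref{c1}),
\[
6f_1+6v_0f_{-1}+6v_1f_{-2}-\nabla f_{-2}=6(\dot v_0-12v_0v_1-6v_3)\psi_{-1}=0 .
\]
Modulo polynomials of degree at most $2$ in $z$, we have $f_{-1}\equiv f_{-2}\equiv0$ and
\[
6f_1\equiv3z^2g_{-1}+z^3g_{-2},\qquad\nabla f_{-2}\equiv z^3g_{-2}.
\]
Thus $3z^2g_{-1}\equiv0$, and the residue $[z]g_{-1}$ of $a_j$ vanishes.

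\emph{The case $k=2$.}
By (\ref{coef}) and $v_0=v_1=0$, we have $f_l=0$ for $l<-4$ and
\begin{gather*}
f_{-4}=6\psi_{-1},\qquad f_{-3}=0,\qquad f_{-2}=-12\psi_1-\nabla\psi_{-2},\\
f_{-1}=-24\psi_2-12v_2\psi_{-2}-\nabla\psi_{-1},\qquad
f_2=6v_2\psi_1-6v_4\psi_{-1}-12v_5\psi_{-2}-\nabla\psi_2 .
\end{gather*}
The relation $f_{-3}=g_{-3}+zg_{-4}=0$ shows that $\beta:=g_{-4}$ is independent of $z$, and $g_{-3}=-z\beta$.
So $a_j$ has a pole of order at most $3$.
By (\ref{c2}),
\[
24f_2+12v_2f_{-2}+24v_4f_{-4}-\nabla f_{-1}-\frac16\nabla^2f_{-4}=12(\dot v_2-24v_5)\psi_{-2}=0 .
\]
Modulo polynomials of degree at most $3$ in $z$, we have $f_{-2}\equiv f_{-4}\equiv0$ and
\begin{align*}
24f_2&\equiv4z^3g_{-1}+z^4g_{-2}-\tfrac16z^6\beta,\\
\nabla f_{-1}&\equiv z^3g_{-1}+z^4g_{-2}-\tfrac13(z^6+pz^4)\beta,\\
\nabla^2f_{-4}&\equiv(z^6+2pz^4)\beta .
\end{align*}
The terms with $\beta$ and $g_{-2}$ cancel, leaving $3z^3g_{-1}\equiv0$.
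So the residue $[z]g_{-1}$ vanishes in this case as well. \qed

\end{document}
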